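\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\goth}{\mathfrak}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\ \rule{4pt}{4pt}\par\medskip}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}%
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Linearization of singular hypercomplex varieties.}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.2\linewidth}
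\begin{minipage}[t]{0.7\linewidth}
{\bf Abstract:} We give a short proof of Verbitsky's theorem that
hypercomplex varieties have locally homogeneous singularities. One
ordinary differential equation yields holomorphic coordinates in which
the variety is a union of planes.
\end{minipage}
}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\bf hypercomplex variety} is a real analytic variety with complex
structures $I$, $J$, $K$ which multiply like the quaternions
(Definition \ref{hc}). Trianalytic subvarieties of hyperk\"ahler
manifolds are the basic examples. M.~Verbitsky proved that every
hypercomplex variety has {\bf locally homogeneous singularities}: in
suitable formal coordinates at any point, it is given by homogeneous
equations (\cite{V2}, Theorem 3.10). Together with \cite{V1}, this shows
that its normalization is a hypercomplex manifold.

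The proof in \cite{V2} takes place in completed local rings. Two
integrable complex structures give two tensor product decompositions of
the completed ring of real analytic functions. The resulting inclusions
and projections compose to an automorphism, whose differential is shown
to be a contracting scalar. This automorphism is then linearized order
by order. To see that the homogeneous equations define a union of planes,
one needs a separate study of the tangent cone \cite{V1}, based on the
theorem that trianalytic submanifolds are totally geodesic. The later
account \cite{V3} follows the same route, and we know of no other proof.
(The hypercomplex spaces of Bielawski \cite{Bi} are a different notion,
which allows quotient singularities.)

In this paper we write down the coordinates directly. Embed a germ of
$(M,I)$ in $\C^n$ with $n$ minimal. As $J$ is antilinear, it acts on the
tangent space at $z$ by $v\mapsto a(z,\bar z)\,\bar v$, for some matrix
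$a$ of convergent power series. Put $\Phi(u)=\gamma(1)$, where
\[
   \dot\gamma=a(\gamma,0)\,u,\qquad \gamma(0)=0 .
\]
Then $\Phi^{-1}(M)$ is a union of linear subspaces
(Theorem \ref{main}). The verification consists of the identity theorem
and a dimension count. There is no automorphism to construct or to
linearize, the coordinates are convergent, and only $I$ has to be
integrable. Since the planes appear at once, the study of the tangent
cone is not needed either (Corollary \ref{desing}).

The tools are all old. The substitution $\bar z=0$ is used in
\cite{V2}, where it is called $e_I$ and is applied to functions; we apply
it to the matrix of $J$. On a K\"ahler manifold, separating $z$ from
$\bar z$ leads to the canonical coordinates of Bochner and Calabi
\cite{Ca}, and to the holomorphic exponential map of \cite{BCOV} and
\cite[(2.9)]{Ka}. Our $\Phi$ is an analogue of that map which requires no
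connection. That $Y\times\bar Y$ is the complexification of an
irreducible germ $Y$ is classical; see \cite{E} for its use in comparing
complex structures on one real analytic germ. Proving smoothness by
integrating tangent vector fields goes back to Rossi \cite{R}.

Sections \ref{prelim} and \ref{statement} contain the definitions and
the statement. Section \ref{flow} is about the map $\Phi$ and does not
mention quaternions. In Section \ref{appl} it is applied to hypercomplex
varieties. No result of \cite{V1,V2,V3} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Analytic germs}

As in \cite{V2}, varieties are reduced. A germ of a complex variety
$(X,0)\subset\C^n$ has finitely many irreducible components, each with a
finitely generated ideal. Let $Y$ be one of them, and $d=\dim Y$. We use
two textbook facts (see \cite{Ch}, Chapter 1, \S 5).

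\begin{description}
\item[(A)] Every neighbourhood of $0$ contains a connected
$d$-dimensional complex manifold $S$, open in the smooth locus of $X$,
whose closure has the germ $Y$ at $0$.
\item[(B)] The only $d$-dimensional analytic germ contained in $Y$ is
$Y$ itself.
\end{description}

The real analytic functions on $X$ are the local restrictions of real
analytic functions on $\C^n=\R^{2n}$. Near $0$ they have the form
$h(z,\bar z)$, with $h(z,w)$ holomorphic. They make $X$ a real analytic
variety $X_\R$.

\subsection{Hypercomplex varieties}\label{hcsub}

Let $M$ be a real analytic variety, locally embedded in $\R^N$. Its sheaf
of differentials $\Omega^1M$ is generated by $dx_1,\dots,dx_N$. The dual
of its fibre at $p$ is the Zariski tangent space $T_pM\subset\R^N$, that
is, the common kernel of the $d_ph$, where $h$ runs over the real
analytic germs at $p$ vanishing on $M$.

An endomorphism $E$ of $\Omega^1M$ acts on each $T_pM$ by duality.
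Writing $E\,dx_j=\sum_k e_{jk}\,dx_k$, we see that this action is
{\bf analytic}: locally, it is the restriction to $T_pM$ of a matrix
$(e_{jk}(p))$ of real analytic functions. An endomorphism $I$ with
$I^2=-1$ is called {\bf integrable} if $M=X_\R$ for a complex variety
$X$ such that $I\,df=\sqrt{-1}\,df$ for all holomorphic $f$. We then
write $X=(M,I)$. In a holomorphic embedding $X\subset\C^n$, the operator
$I$ acts on $T_pM\subset\C^n$ as multiplication by $\sqrt{-1}$.

\begin{definition}\label{hc}
(\cite{V2}, Definition 2.9) A {\bf hypercomplex variety} is a real
analytic variety $M$ with an action of the quaternions on $\Omega^1M$, in
which every quaternion of square $-1$ is integrable. These quaternions
are the {\bf induced complex structures}.
\end{definition}

\begin{definition}\label{hk}
(\cite{V2}, Definition 2.11) A {\bf hyperk\"ahler variety} is a
hypercomplex variety $M$ with a Euclidean inner product $s$ on each
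$T_pM$, subject to the following condition. For any two anticommuting
induced complex structures $I$, $J$, the form $s(\cdot,J\cdot)$ is
pointwise the real part of a holomorphic $2$-form on $(M,I)$.
\end{definition}

\begin{remark}
We shall use only the analytic action on the spaces $T_pM$. So the proof
is the same if $\Omega^1M$ is taken modulo the forms which vanish on
every $T_pM$. The distinction matters where several branches meet. On
$\{z_1z_2=0\}$ the function $z_1\bar z_2$ is zero, but the $(1,0)$-part
$\bar z_2\,dz_1$ of its differential is zero only in this quotient.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities of hypercomplex varieties}\label{statement}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Locally homogeneous singularities}

\begin{definition}
(\cite{V2}, Definitions 3.1, 3.2) A local ring $(A,\goth m)$ is
{\bf LHS} if there is an isomorphism between the completions of $A$ and
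of $A_{gr}=\bigoplus\goth m^r/\goth m^{r+1}$ which is the identity on
associated graded rings. A real or complex analytic variety is a
{\bf space with locally homogeneous singularities} (SLHS) if all its
local rings are LHS.
\end{definition}

\begin{claim}\label{cone}
Let $k=\R$ or $\C$, and let $Z\subset k^n$ be a finite union of linear
subspaces. Then the ring $A$ of germs at $0$ of $k$-analytic functions on
$Z$ is LHS.
\end{claim}

\pf Let $f=\sum f_m$ be a convergent series vanishing on $Z$, with $f_m$
homogeneous of degree $m$. As $f(tz)=\sum t^mf_m(z)$, every $f_m$
vanishes on $Z$. Hence $A/\goth m^r=P/P_{\geq r}$ for all $r$, where
$P=\bigoplus P_m$ is the graded ring of polynomial functions on $Z$.
This identifies $A_{gr}$ with $P$ and, compatibly, $\hat A$ with
$\prod P_m$.\done

\subsection{The main result: a hypercomplex germ is a union of planes}

\begin{theorem}\label{main}
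Let $M$ be a hypercomplex variety and $I$ an induced complex structure.
The germ of $(M,I)$ at any point is biholomorphic to the germ at $0$ of a
finite union of complex linear subspaces of $\C^n$. In particular, both
$(M,I)$ and the real analytic variety $M$ are SLHS.
\end{theorem}

The second assertion is the main theorem of \cite{V2}. It follows from
the first by Claim \ref{cone}. The desingularization theorem of
\cite{V1,V2} is another consequence.

\begin{corollary}\label{desing}
Let $M$ be a hypercomplex (hyperk\"ahler) variety. The normalization
$\widetilde M$ of $(M,I)$ is a hypercomplex (hyperk\"ahler) manifold which
does not depend on $I$. The map $\widetilde M\arrow M$ is an immersion
compatible with these structures.
\end{corollary}

Both statements are proven in Section \ref{appl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex germs with an antilinear operator}\label{flow}
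%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{key}
Let $(X,0)\subset\C^n$ be a germ of a complex variety. Let $a(z,w)$ be an
$n\times n$ matrix, holomorphic near $0\in\C^n\times\C^n$, with $a(0,0)$
invertible. Suppose that
\begin{equation}\label{hyp}
   a(p,\bar p)\,\bar v\in T_pX
\end{equation}
for all smooth points $p\in X$ near $0$ and all $v\in T_pX$. Then there
is a biholomorphic germ $\Phi:(\C^n,0)\arrow(\C^n,0)$ such that
$\Phi^{-1}(X)$ is a finite union of linear subspaces.
\end{proposition}

We need the identity theorem in the following familiar form.

\begin{lemma}\label{polar}
Let $S$ be a connected complex manifold, $\bar S$ the conjugate manifold,
and $F$ a holomorphic function on $S\times\bar S$. If $F(p,p)=0$ for all
$p$, then $F=0$.
\end{lemma}

\pf In coordinates centred at a point of the diagonal,
$F(p,q)=\sum c_{\alpha\beta}\,p^\alpha\bar q^\beta$. Applying
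$\partial^\alpha\bar\partial^\beta$ to $F(p,p)=0$ at the origin gives
$c_{\alpha\beta}=0$. So $F$ vanishes on a non-empty open subset of the
connected manifold $S\times\bar S$.\done

\noindent{\bf The proof of Proposition \ref{key}.}

\smallskip\noindent{\it Step 1: the map.}
For $u\in\C^n$, consider the holomorphic vector field
\[
   \xi_u(z)=a(z,0)\,u
\]
near $0\in\C^n$, and its integral curve $\gamma_u$ with $\gamma_u(0)=0$.
The point $\gamma_u(t)$ depends holomorphically on $(t,u)$, and
$\gamma_{cu}(t)=\gamma_u(ct)$. Thus, for small $u$, the curve is defined
on the disc $|t|<2$, and $\Phi(u):=\gamma_u(1)$ satisfies
$\Phi(tu)=\gamma_u(t)$. Differentiating at $t=0$ gives $d_0\Phi=a(0,0)$.
So $\Phi$ is biholomorphic near $0$.

\smallskip\noindent{\it Step 2: the planes.}
Let $Y$ be an irreducible component of $X$, of dimension $d$, and let
$f_1,\dots,f_m$ generate its ideal $\goth p\subset\C\{z\}$. Take $S$ as in
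(A), so small that $a(p,\bar q)$ and $f_j(p)$ are defined, $f_j(p)=0$,
and \eqref{hyp} holds, for all $p,q\in S$. We claim that
\begin{equation}\label{two}
   d_pf_j\big(a(p,\bar q)\,\bar v\big)=0
   \qquad\text{for all } p,q\in S,\ v\in T_qS .
\end{equation}
Indeed, extend $v$ to a holomorphic vector field on a connected
neighbourhood $S'$ of $q$ in $S$. The function
$F(p,r)=d_pf_j\big(a(p,\bar r)\,\overline{v(r)}\big)$ is holomorphic on
$S\times\bar S'$, and $F(r,r)=0$ by \eqref{hyp}. By Lemma \ref{polar} it
vanishes on $S'\times\bar S'$, and therefore on all of the connected
manifold $S\times\bar S'$. This proves \eqref{two}.

Since the Grassmannian is compact, there is a sequence $q_i\to0$ in $S$
such that the conjugate spaces $\overline{T_{q_i}S}$ converge to a
$d$-dimensional complex subspace $V\subset\C^n$. With $p$ fixed,
\eqref{two} becomes in the limit
\[
   (\xi_uf_j)(p)=d_pf_j\big(a(p,0)\,u\big)=0
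   \qquad\text{for all } p\in S,\ u\in V .
\]
So $\xi_uf_j\in\goth p$. By the Leibniz rule,
$\xi_u(\goth p)\subset\goth p$ for all $u\in V$.

\smallskip\noindent{\it Step 3: $\Phi(V)=Y$.}
Let $u\in V$ be small. The $k$-th derivative of $f_j(\gamma_u(t))$ at
$t=0$ is $(\xi_u^kf_j)(0)$, which is zero because
$\xi_u^kf_j\in\goth p$. Hence $f_j(\Phi(u))=0$ for all $j$. Thus $Y$
contains the germ of the $d$-dimensional manifold $\Phi(V)$, and by (B)
it equals this germ. As $\Phi$ was defined without reference to $Y$, it
straightens all components of $X$ at once. Proposition \ref{key} is
proven.\done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear coordinates on hypercomplex varieties}\label{appl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf The proof of Theorem \ref{main}.}
Realize the given germ of $(M,I)$ as $(X,0)\subset\C^n$, with $n$ minimal.
Let $J$ be an induced complex structure anticommuting with $I$. Its action
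is analytic (Subsection \ref{hcsub}), so there are holomorphic matrices
$a$, $b$ with $Jv=a(p,\bar p)\,\bar v+b(p,\bar p)\,v$ for $v\in T_pM$.
The relation $J(\sqrt{-1}\,v)=-\sqrt{-1}\,Jv$ forces
$b(p,\bar p)\,v=0$. Therefore
\begin{equation}\label{J}
   Jv=a(p,\bar p)\,\bar v\qquad\text{for all } v\in T_pM,
\end{equation}
and \eqref{hyp} holds. To apply Proposition \ref{key}, it remains to show
that $a(0,0)$ is invertible. By \eqref{J} and $J^2=-1$, it is enough to
check that $T_0M=\C^n$.

Let $h(z,\bar z)$ be a real-valued analytic germ vanishing on $X$. For a
component $Y$ and a small $S$ as in (A), Lemma \ref{polar} gives
$h(p,\bar q)=0$ for all $p,q\in S$. Letting $q\to0$, we find that the
holomorphic function $h(z,0)$ vanishes on each $Y$, and so on $X$. Its
differential at $0$ is zero, since by minimality of $n$ no smooth
hypersurface contains $X$. Thus $\partial h=0$ at $0$, and as $h$ is
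real, $d_0h=0$. Hence $T_0M=\C^n$. Theorem \ref{main} is proven.\done

\begin{remark}
The integrability of $J$ was never used. The conclusion of
Theorem \ref{main} holds for any complex variety whose Zariski tangent
spaces carry an analytic family of invertible antilinear operators.
\end{remark}

\noindent{\bf The proof of Corollary \ref{desing}.}
By Theorem \ref{main}, the irreducible components $Y_\alpha$ of the germ
of $(M,I)$ at $x$ are smooth. So the normalization is the manifold
$\widetilde M$ of pairs $(x,Y_\alpha)$, with the $Y_\alpha$ as charts, and
$\widetilde M\arrow M$ is an immersion. Being smooth, the $Y_\alpha$ are
also the irreducible components of the real analytic germ $(M,x)$. Hence
they do not depend on $I$, and neither does the real analytic manifold
$\widetilde M$. Every induced complex structure thus makes $\widetilde M$
a complex manifold. These structures act on $T_xY_\alpha\subset T_xM$ by
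restriction, so they satisfy the quaternion relations.

If $M$ is hyperk\"ahler, pull $s$ back to $\widetilde M$. Complete an
arbitrary induced complex structure $J$ to a triple $I,J,K$. By
Definition \ref{hk}, $\omega=s(\cdot,J\cdot)$ is a smooth $2$-form, so $s$
is a smooth $J$-Hermitian metric. Moreover, $\eta=d\omega$ is the real
part of a $(3,0)$-form both for $I$ and for $K$. Each of these two
operators can therefore be moved from one argument of $\eta$ to another,
which gives
\[
   \eta(IKu,v,w)=\eta(u,Iv,Kw)=\eta(KIu,v,w).
\]
Since $IK=-KI$ is invertible, $\eta=0$. So $s$ is K\"ahler for every
$J$.\done

{\small
\begin{thebibliography}{BCOV}

\bibitem[BCOV]{BCOV} Bershadsky, M., Cecotti, S., Ooguri, H., Vafa, C.,
{\em Kodaira--Spencer theory of gravity and exact results for quantum
string amplitudes}, Comm. Math. Phys. {\bf 165} (1994), 311--427.

\bibitem[Bi]{Bi} Bielawski, R.,
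{\em Hypercomplex analytic spaces and schemes}, arXiv:2507.16452.

\bibitem[Ca]{Ca} Calabi, E.,
{\em Isometric imbedding of complex manifolds},
Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem[Ch]{Ch} Chirka, E. M.,
{\em Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem[E]{E} Ephraim, R.,
{\em The Cartesian product structure and $C^\infty$ equivalences of
singularities}, Trans. Amer. Math. Soc. {\bf 224} (1976), 299--311.

\bibitem[Ka]{Ka} Kapranov, M.,
{\em Rozansky--Witten invariants via Atiyah classes},
Compositio Math. {\bf 115} (1999), 71--113; alg-geom/9704009.

\bibitem[R]{R} Rossi, H.,
{\em Vector fields on analytic spaces},
Ann. of Math. {\bf 78} (1963), 455--467.

\bibitem[V1]{V1} Verbitsky, M.,
{\em Desingularization of singular hyperk\"ahler varieties I},
alg-geom/9611015.

\bibitem[V2]{V2} Verbitsky, M.,
{\em Desingularization of singular hyperk\"ahler varieties II},
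alg-geom/9612013.

\bibitem[V3]{V3} Verbitsky, M.,
{\em Hypercomplex varieties},
Comm. Anal. Geom. {\bf 7} (1999), 355--396; alg-geom/9703016.

\end{thebibliography}
}

\end{document}
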